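# Gaussian law and variance of the number of distinct sites visited by $N$ independent random walkers in $d\ge 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ distribution of the number $S_N(t)$ of distinct sites visited by $N$ independent $t$-step random walkers, started at the origin, in every dimension $d\ge2$. In one dimension the limit is known to be a convolution of two Gumbel laws. We prove that for $d\ge2$ it is Gaussian, however $t$ depends on $N$, provided $t\ge(1+\epsilon)\ln N/\ln(2d)$. The constant $1/\ln(2d)$ is optimal. For all $t\gg\ln N$ we obtain the leading behavior of the variance, including its amplitude. The variance becomes additive over the walkers much later than the mean, and never does so in $d=2$.

---

When a population spreads from a single source, its members keep crossing ground that others have already covered. The territory explored by the group is therefore a collective quantity, even when the individuals move independently. Its standard model is the number $S_N(t)$ of distinct sites visited by $N$ random walkers (RWs) of $t$ steps [1]. For questions such as the survival of the group among random traps, one needs the fluctuations of $S_N(t)$ as well as its mean [2,3].

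For one walker, the law of large numbers is due to Dvoretzky and Erdős [4]. The fluctuations are Gaussian for $d\ge3$ [5] and non-Gaussian for $d=2$ [6]. Baccara [7] and Plaud et al. [8] recently studied the fluctuations of the territories of a *fixed* number of competing walkers as $t\to\infty$. For large $N$, Larralde et al. [1] found that the mean $\langle S_N(t)\rangle$ has an early, an intermediate and a late regime. Yuste and Acedo computed corrections to the mean [2] and identified the higher moments as an unsolved problem [3]. Majumdar and Tamm obtained the mean number of common sites [9]. Kundu, Majumdar and Schehr [10] then found the full distributions of distinct and common sites in $d=1$, in the Brownian limit. For large $N$ they showed that $S_N(t)$ fluctuates as a sum of two Gumbel variables (see the review [11]).

The solution of Ref. [10] uses the fact that the visited set is an interval, and higher dimensions were left open there. Here we solve the large-$N$ problem for distinct sites in every $d\ge2$. We work directly on the lattice and let $N$ and $t$ grow together. This is essential, because the early and intermediate regimes disappear if $t\to\infty$ at fixed $N$.

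We consider $N$ independent copies of the simple RW $X_n$ on $\mathbb Z^d$, with $X_0=0$ and range $R_n=\{X_0,\dots,X_n\}$. Then $S=S_N(t)$ is the size of the union of the $N$ ranges at time $t$. Let $\gamma_n$ be the probability of no return to the origin in $n$ steps. It decreases to a limit $\gamma>0$ for $d\ge3$, while $\gamma_n\sim\pi/\ln n$ for $d=2$ [4]. Let $B_s$ be the limiting Brownian motion, with density $\varphi_s(z)=(d/2\pi s)^{d/2}e^{-d|z|^2/2s}$. We set

$$
\lambda=N\gamma_t\,t^{1-d/2},\qquad g(z)=\int_0^1\varphi_s(z)\,ds,\qquad G(z)=\int_0^\infty\varphi_s(z)\,ds=\frac{a_d}{|z|^{d-2}}. \tag{1}
$$

The function $G$ is used for $d\ge3$, with $a_d=2d/[(d-2)\Omega_d]$ and $\Omega_d$ the area of the unit sphere. The symbol $\sim$ means that the ratio tends to one. Positive constants $c,C$ do not depend on $N$, $t$ or the site, and integer parts are omitted.

Our results are as follows. Let $d\ge2$ and $N\to\infty$, and let $t=t(N)$ be any sequence with

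$$
\liminf\frac{t}{\ln N}>\frac1{\ln(2d)}. \tag{2}
$$

Then, for every real $s$,

$$
\Pr\left(\frac{S-\langle S\rangle}{\sqrt{\operatorname{Var}S}}\le s\right)\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^se^{-y^2/2}\,dy. \tag{3}
$$

The variance depends on the regime.

(i) At early times, $t=O(\ln N)$,

$$
c\,t^{d-1}\le\operatorname{Var}S\le C\,t^{d-1}(\ln t)^{2d+2}. \tag{4}
$$

(ii) At intermediate times, $t/\ln N\to\infty$ and $\lambda\to\infty$,

$$
\operatorname{Var}S\sim\frac{\Omega_d}2\Big(\frac2d\Big)^{d/2}\gamma_\tau\;t^{1+d/2}(\ln\lambda)^{d/2-2},\qquad\tau=\frac t{2\ln\lambda}. \tag{5}
$$

(iii) At the crossover, $\lambda\to\lambda_0\in(0,\infty)$,

$$
\operatorname{Var}S\sim N\gamma_t^2t^2\,\operatorname{Var}\int_0^1e^{-\lambda_0g(B_s)}ds. \tag{6}
$$

(iv) At late times, $\lambda\to0$,

$$
\operatorname{Var}S\sim N\operatorname{Var}|R_t|+
\begin{cases}
c_d\,\gamma_t^4N^3t^{4-d},&d=2,3,\\
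32\pi^{-4}\gamma^4N^3\ln(t/N),&d=4,\\
c_d\,\gamma^2N(\gamma N)^{4/(d-2)},&d\ge5.
\end{cases} \tag{7}
$$

Here $c_d=\operatorname{Var}\int_0^1g(B_s)ds$ for $d=2,3$. For $d\ge5$,

$$
c_d=\frac{8d^2}{d-2}\int_0^\infty y^{3-2d}H(y)^2dy,\qquad H(y)=\int_0^y\big(1-e^{-a_ds^{2-d}}\big)s^{d-1}ds. \tag{8}
$$

Every sequence satisfying (2) has a subsequence in one of these cases, so it suffices to prove (3) in each of them. The constant in (2) cannot be lowered. If $t\le(1-\epsilon)\ln N/\ln(2d)$, a given walker visits each accessible site with probability at least $(2d)^{-t}\ge N^{\epsilon-1}$. With probability tending to one, all these sites are then covered and $S$ takes a single value.

We first collect the single-walker facts that we need. One has $|R_n|/(n\gamma_n)\to1$ in probability [4]. The variance of $|R_n|$ is asymptotic to a positive constant times $n^2/\ln^4n$ for $d=2$, $n\ln n$ for $d=3$, and $n$ for $d\ge4$. For $d\ge3$, $|R_n|$ is asymptotically Gaussian [5]. For $n$ and $x$ of the same parity, the propagator $P_n(x)=\Pr(X_n=x)$ satisfies [12]

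$$
P_n(x)=2\varphi_n(x)+O(n^{-1-d/2}),\qquad P_n(x)\le Cn^{-d/2}e^{-c|x|^2/n}. \tag{9}
$$

Let $I(v)=d|v|^2/2+O(|v|^4)$ be the Legendre transform of $\ln(d^{-1}\sum_i\cosh\vartheta_i)$, and put $J_n(x)=nI(x/n)$. The local limit theorem for the exponentially tilted walk gives, under the same parity condition,

$$
P_n(x)\sim2(2\pi n)^{-d/2}\sqrt{\det I''(x/n)}\;e^{-J_n(x)}, \tag{10}
$$

uniformly for $x/n$ in compact subsets of $\{\sum_i|v_i|<1\}$.

Let $p_n(x)=\Pr(x\in R_n)$ and $m_j(n)=\sum_xp_n(x)^j$. Decomposing at the last visit to $x$, as in Ref. [9], gives

$$
p_n(x)=\sum_{k=0}^n\gamma_kP_{n-k}(x). \tag{11}
$$

Seen from $X_n$, the set $R_{2n}$ is the union of two independent copies of $R_n$. Since $\gamma_n$ varies slowly,

$$
m_1(n)\sim n\gamma_n,\qquad m_2(n)=2m_1(n)-m_1(2n)=o(n\gamma_n). \tag{12}
$$

Ordering sites by their first visits and using the Markov property gives the usual Kac bound, valid for $w\ge0$:

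$$
\Big\langle\Big(\sum_{x\in R_n}w(x)\Big)^k\Big\rangle\le k!\,\Big(\sup_y\sum_xw(x)p_n(x-y)\Big)^k. \tag{13}
$$

Next, let $w_n$ be uniformly bounded weights such that $w_n(z\sqrt n)\to f(z)$ locally uniformly for $z\neq0$, with $f$ continuous there. Then

$$
\frac1{n\gamma_n}\sum_{x\in R_{sn}}w_n(x)\longrightarrow\int_0^sf(B_v)\,dv \tag{14}
$$

in law, jointly with the rescaled path, and with all moments. Indeed, the left side is the integral of $w_n(X_{vn})$ against the increasing function $|R_{vn}|/(n\gamma_n)$, which tends to $v$. Convergence in law follows from Donsker's theorem, since $B$ does not return to $0$. The moments are bounded by (13).

We now reduce the $N$-walker problem to a single walker. Write

$$
R=R_t,\qquad p=p_t,\qquad u=Np,\qquad q=(1-p)^{N-1}.
$$

Then $q\le e^{-u/2}$, and $q-e^{-u}\to0$ uniformly. Let $\langle\cdot\rangle_x$ be the average conditioned on $x\in R$, and let $\sigma$ be the time remaining after the first visit to $x$. Put $\pi_j(x,y)=p(x)\langle p_\sigma(y-x)^j\rangle_x$. The probability $p(x,y)$ that a walker visits both $x$ and $y$ obeys

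$$
0\le\pi_1(x,y)+\pi_1(y,x)-p(x,y)\le\pi_2(x,y)+\pi_2(y,x). \tag{15}
$$

This holds because $\pi_1(x,y)$ is the probability of visiting $x$ and then $y$. A path is counted twice only if it goes $x\to y\to x$ or $y\to x\to y$.

The average of $S$ given the trajectory of walker $i$ is a constant plus $Y_i$, where the $Y_i$ are independent copies of

$$
Y=\sum_{x\in R}q(x). \tag{16}
$$

Thus $\operatorname{Var}S=N\operatorname{Var}Y+\mathcal E$, with $\mathcal E=\operatorname{Var}(S-\sum_iY_i)$. We bound $\mathcal E$ by the method of Hoeffding, Efron and Stein [13].

Let $E_i$ be the average over walker $i$, and split $S$ into orthogonal terms by expanding $\prod_i[E_i+(1-E_i)]S$. Every term contributing to $\mathcal E$ contains at least two factors $1-E_i$. Hence $\mathcal E\le\binom N2\|(1-E_1)(1-E_2)S\|_2^2$. Let $M$ count the sites visited by both walkers 1 and 2 and by no other. The operator $(1-E_1)(1-E_2)$ annihilates $S+M$, so for $N\ge4$,

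$$
\mathcal E\le\frac{N^2}2\langle M^2\rangle\le\frac{N^2}2\sum_{x,y}p(x,y)^2e^{-\max(u(x),u(y))/2}.
$$

Using (15) and $\pi_1(x,y)^2\le p(x)\pi_2(x,y)$, we obtain

$$
\mathcal E\le2\sum_xu(x)^2e^{-u(x)/2}\langle m_2(\sigma)\rangle_x. \tag{17}
$$

In cases (ii)–(iv) we will compute $\operatorname{Var}Y$, check Lindeberg's condition for $\sum_iY_i$, and show that $\mathcal E=o(N\operatorname{Var}Y)$. These three facts give (3) and $\operatorname{Var}S\sim N\operatorname{Var}Y$. Case (i) uses a different argument.

***Early times*** : We may assume $(\ln N)/t\to\alpha\in(0,\ln2d)$. Let $\ell=\ln^2t$, and let $\mathcal F$ be the set of sites with $0<u(x)\le\ell$. By (10), all of them satisfy $|x|\ge ct$.

We first show that a site with $|x|\ge ct$ is very unlikely to be reached before the last $\ell$ steps. The probability that an $n$-step walk has $n_i^\pm$ steps in the directions $\pm e_i$ is $\omega=(2d)^{-n}n!/\prod_in_i^+!\,n_i^-!$. Suppose that $n\le t$ and that the endpoint is $x$. Raising both $n_i^+$ and $n_i^-$ by one multiplies $\omega$ by $(n+1)(n+2)/(d\,y_i)^2$, where $y_i=[(n_i^++n_i^-+2)^2-x_i^2]^{1/2}$. For large $t$,

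$$
\sum_iy_i\le n+2d-\frac{|x|^2}{2(n+2)}\le(1-c)n.
$$

So some direction increases $\omega$ by a factor at least $1+c$. If $n\le t-\ell$, we can do this $\ell/2$ times, and the final weight is at most $p(x)$. There are at most $(t+1)^{2d}$ choices of the $n_i^\pm$, whence

$$
p_{t-\ell}(x)\le(t+1)^{2d}e^{-c\ell}p(x). \tag{18}
$$

Next we count the fluctuating sites. Let $x\in\mathcal F$ have $x_1=\max_i|x_i|$. Changing a step $+e_1$ into $-e_1$ multiplies $\omega$ by $n_1^+/(n_1^-+1)$. This factor exceeds $1+c$ for the first $\ell$ changes, and it is at least $1$ while the first coordinate remains nonnegative. Therefore $p(x)\le(t+1)^{2d}e^{-c\ell}p(x-2ke_1)$ for $\ell\le k\le x_1/2$. Each line parallel to $e_1$ thus contains $O(\ell)$ such sites with $u\ge t^{-d}$. By symmetry, $\sum_{x\in\mathcal F}\min(1,u(x))\le C\ell t^{d-1}$.

For a lower bound, take $x/t$ in a compact subset of $\{0<\sum_i|v_i|<1\}$. By strict convexity of $I$, one has $\partial_nJ_n(x)\le-c$ for $t-\ell\le n\le t$. Equations (10) and (18) then give

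$$
\ln u(x)=\ln N-\tfrac d2\ln t-tI(x/t)+O(1).
$$

The function $I(se_1)$ increases continuously from $0$ to $\ln2d$ on $0\le s\le1$. Consider a lattice line parallel to the first axis, within distance $\delta t$ of it, with $\delta$ small. Along this line $\ln u$ changes sign through bounded increments. Hence at least $ct^{d-1}$ sites have $c\le u\le C$.

Now take an infinite sequence of walkers and an independent Poisson variable $N'$ of mean $N$. For $x\in\mathcal F$, let $\xi_x$ indicate that one of the first $N'$ walkers is at $x$ during $(t-\ell,t]$. Put $S'=\#\{x:u(x)>\ell\}+\sum_{x\in\mathcal F}\xi_x$. If $S\ne S'$, then a site with $u>\ell$ was missed, or $\mathcal F$ was hit by time $t-\ell$, or one of the $|N'-N|$ added or removed walkers hit $\mathcal F$. Thus

$$
\Pr(S\ne S')\le Ct^d\big(e^{-\ell}+\ell t^{2d}e^{-c\ell}+\ell N^{-1/2}\big).
$$

Both variables are $O(t^d)$, so $\langle(S-S')^2\rangle\to0$.

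The variable $\xi_x$ depends only on the walkers that end within distance $\ell$ of $x$. By the Poisson property, families of the $\xi_x$ separated by more than $2\ell$ are independent. Moreover, $-\ln\Pr(\xi_x=\xi_y=0)$ is $N$ times the probability of a union of two events, so all covariances are nonnegative. The two counts above now give (4) for $S'$, and hence for $S$.

Finally we use Janson's theorem [14]. It states that a sum of $n$ indicators, with dependency graph of maximal degree $\Delta$ and standard deviation $s$, is asymptotically Gaussian if $(n/\Delta)^{1/k}\Delta/s\to0$ for some integer $k$. Here $n\le Ct^d$, $\Delta\le C\ell^d$ and $s\ge ct^{(d-1)/2}$, so $k=5$ works. This proves (3) in case (i).

***Intermediate times*** : We introduce

$$
L=\ln\lambda,\quad\tau=\frac t{2L},\quad r=\sqrt{\frac{2tL}d},\quad\kappa=\sqrt{\frac d\tau},\quad\mathcal V=\frac{\Omega_dr^{d-1}}\kappa,\quad\mu=\tau\gamma_\tau. \tag{19}
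$$

In this regime $L\to\infty$, $\tau\to\infty$ and $r/t\to0$. Also $\kappa r=2L$, so $\mathcal V$ is a constant times $t^{d/2}L^{d/2-1}$. Equation (5) reads $\operatorname{Var}S\sim2\mathcal V\mu$.

These scales have a simple meaning. The territory is roughly a ball of radius $r$, with a partly covered boundary layer of width $1/\kappa$ and volume $\mathcal V$. A walker that reaches the layer visits of order $\mu$ sites in it.

Fix a large constant $K$ and consider the annulus $1/2\le\theta\le K$, where $\theta=|x|/r$. Integrating $\partial_nJ_n(x)\sim-d|x|^2/2n^2$ gives, for $t-k\ge\delta t$,

$$
J_{t-k}(x)-J_t(x)=(1+o(1))\,\frac{\theta^2k}{2\tau}\,\frac t{t-k}.
$$

Put $\bar P(x)=(d/2\pi t)^{d/2}e^{-J_t(x)}$. Uniformly on the annulus,

$$
P_{t-k}(x)\le C\bar P(x)e^{-ck/\tau}\quad(0\le k\le t),\qquad P_{t-k}(x)\sim2\bar P(x)e^{-\theta^2k/2\tau}\quad(k=O(\tau)), \tag{20}
$$

where the second relation assumes the right parity. For $t-k\ge\delta t$ this follows from (10). For $t-k<\delta t$ with $\delta$ small, (9) bounds $P_{t-k}(x)$ by $Ct^{-d/2}e^{-3\theta^2L}$. This suffices because $J_t(x)\sim\theta^2L$ and $k/\tau\le2L$.

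Insert (20) into (11) and use $\sum_k\gamma_ke^{-ak/\tau}\sim\mu/a$. The parity restriction cancels the factor $2$, and we find

$$
u(x)\sim e^{\psi(x)},\qquad e^{\psi(x)}:=\Big(\frac d{2\pi}\Big)^{d/2}\frac{\gamma_\tau}{\gamma_t}\,\frac{\lambda\,e^{-J_t(x)}}{\theta^2L}. \tag{21}
$$

The same computation for $p_{t-s\tau}(x)$ gives

$$
\Pr(\sigma\ge s\tau\mid x\in R)=e^{-\theta^2s/2}+o(1),\qquad\Pr(\sigma\ge s\tau\mid x\in R)\le Ce^{-cs}. \tag{22}
$$

Since $\gamma_\tau/\gamma_t=L^{o(1)}$, we have $\psi=L(1-\theta^2)+o(L)$. Differentiating the definition of $\psi$ gives $\nabla\psi=-\kappa\theta\,x/|x|+o(\kappa)$.

The sites outside the annulus are negligible. For $|x|<r/2$, keeping the terms $k\le t/2$ in (11) gives $u(x)\ge c\lambda e^{-(1+o(1))L/2}\ge e^{L/3}$. For $K$ large enough, the Markov property at the exit from the ball of radius $Kr$ gives

$$
\sum_{|x|>Kr}u(x)\le CNe^{-cK^2L}m_1(t)\le Ct^{d/2}e^{-L}.
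$$

Let $f$ be continuous with $|f(u)|\le Cue^{-cu}$. The sites outside the annulus then contribute $O(\mathcal Ve^{-L})$ to $\sum_x|f(u(x))|$. Inside it, $\psi$ varies by $o(1)$ across a lattice cell. On each ray, $\psi$ decreases at rate at least $\kappa/3$ and vanishes at radius $(1+o(1))r$. Taking $\psi$ as the radial variable and using dominated convergence yields

$$
\frac1{\mathcal V}\sum_xf(u(x))\longrightarrow\int_0^\infty f(u)\,\frac{du}u. \tag{23}
$$

Subadditivity gives $m_1(n)\le C\mu(1+n/\tau)$. By (12), $m_2(n)\le\epsilon m_1(n)+C_\epsilon$ for every $\epsilon>0$. Together with (22), these bounds give, uniformly on the annulus,

$$
\langle m_1(\sigma)^2\rangle_x\le C\mu^2,\qquad\langle m_2(\sigma)\rangle_x=o(\mu). \tag{24}
$$

Outside the annulus we use $m_2(\sigma)\le m_1(\sigma)\le CL\mu$, and the factor $e^{-L}$ absorbs the powers of $L$. In particular, (17) gives $\mathcal E=o(\mathcal V\mu)$. Also $N\langle Y\rangle^2=(\sum_xuq)^2/N\le C\mathcal V^2/N$. This is $o(\mathcal V\mu)$ because $N\mu\ge\lambda t^{d/2}/2L$.

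By (15), (23) and (24), the second moment is

$$
N\langle Y^2\rangle=2\mu\sum_xu(x)q(x)\Theta(x)+o(\mathcal V\mu),\qquad\Theta(x)=\frac1\mu\Big\langle\sum_zp_\sigma(z)q(x+z)\Big\rangle_x, \tag{25}
$$

and $\Theta$ is bounded on the annulus. Take a sequence of sites in the annulus with $u(x)\to u\in(0,\infty)$ and $x/|x|\to e$. Then $\theta\to1$, so $\sigma/\tau$ tends to an exponential variable of mean $2$. For $|z|=O(\sqrt\tau)$, (21) gives $q(x+z)=\exp(-ue^{-\kappa e\cdot z})+o(1)$. Moreover, $\kappa\,e\cdot X_{v\tau}$ tends to a standard one-dimensional Brownian motion. Applying (14) with $n=\tau$, and using (22) to control large $\sigma$, we obtain

$$
\Theta(x)\to\int_0^\infty dv\,e^{-v/2}\int_{-\infty}^\infty dy\,\frac{e^{-y^2/2v}}{\sqrt{2\pi v}}\,e^{-ue^{-y}}=\int_{-\infty}^\infty e^{-|y|}e^{-ue^{-y}}dy.
$$

Equations (23) and (25) now give

$$
\frac{N\langle Y^2\rangle}{2\mathcal V\mu}\to\int_0^\infty du\,e^{-u}\int_{-\infty}^\infty dy\,e^{-|y|}e^{-ue^{-y}}=\int_{-\infty}^\infty\frac{e^{-|y|}}{1+e^{-y}}\,dy=1. \tag{26}
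$$

The last equality follows by pairing $y$ with $-y$. This proves (5).

For the third moment, single out the first visited of the three sites and apply (13) to the rest of the path. This gives

$$
N\langle Y^3\rangle\le6\sum_xu(x)q(x)\langle m_1(\sigma)^2\rangle_x\le C\mathcal V\mu^2.
$$

The Lyapunov ratio of $\sum_iY_i$ is therefore at most $C(\mu/\mathcal V)^{1/2}$. Since $\mu/\mathcal V\le Ct^{1-d/2}L^{-d/2}\to0$, (3) follows.

One can read $\mathcal V/\mu$ as the order of the number of walkers that reach the boundary layer. It diverges for $d\ge2$. In $d=1$ the boundary is set by a few extreme walkers, which explains the different law found in Ref. [10].

***Crossover*** : For all $d\ge2$,

$$
p(z\sqrt t)\sim\gamma_tt^{1-d/2}g(z),\qquad p(x)\le C\gamma_tt^{1-d/2}g(cx/\sqrt t)\quad(x\ne0). \tag{27}
$$

The first relation follows from (9) and (11), and is locally uniform in $z\neq0$. The second follows from (9) and $p(x)\sum_{k\le t}P_k(0)\le\sum_{k\le2t}P_k(x)$.

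If $\lambda\to\lambda_0$, then $q(z\sqrt t)\to e^{-\lambda_0g(z)}$. By (14), $Y/(t\gamma_t)$ converges with all moments to $\int_0^1e^{-\lambda_0g(B_s)}ds$. This limit has positive variance, since it takes values near $0$ and near $1$ with positive probability. Lindeberg's condition follows. Finally, (12) and (17) give $\mathcal E\le CNm_1(t)m_2(t)=o(Nt^2\gamma_t^2)$. This proves (3) and (6) in case (iii).

***Late times, $d=2,3$*** : For $\lambda\to0$ we write

$$
Y=|R|-Z,\qquad Z=\sum_{x\in R}h(x),\qquad h=1-q\le\min(1,u).
$$

Put $b=\lambda t\gamma_t=N\gamma_t^2t^{2-d/2}$. For $d\le3$ the function $g$ is square integrable, so (27) gives $Nm_2(t)\le Cb$. Hence $\mathcal E\le Cb^2$ by (17). Also $\langle Z^k\rangle\le k!(Cb)^k$, by (13) and the Cauchy–Schwarz inequality.

Away from the origin, $h(z\sqrt t)/\lambda\to g(z)$. The sites with $|x|\le\epsilon\sqrt t$ contribute at most $o(1)+C\int_{|z|\le\epsilon}g(cz)^2dz$ to $\langle Z\rangle/b$. We may therefore cut them off, apply (14), and let $\epsilon\to0$. It follows that $Z/b\to\int_0^1g(B_s)ds$, with all moments and jointly with the path. The limit is unbounded, so $c_d>0$ and $\operatorname{Var}Z\sim c_db^2$.

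For $d=2$, $\operatorname{Var}|R|=O(b^2/N^2)$ is negligible. For $d=3$, we show that $|R|$ is asymptotically independent of the rescaled path. Cut the walk into $k=(\ln t)^{1/5}$ equal blocks, leaving fewer than $k$ steps over. The intersection of two block ranges lies in the intersection of the past and the future at a cutting time. By (15), its size has $L^2$ norm at most $2m_2(t)=O(\sqrt t)$. So $|R|$ is the sum of the block range sizes, up to an $L^2$ error $O(k^2\sqrt t)=o(\sqrt{t\ln t})$.

The block range sizes are independent, and $k\operatorname{Var}|R_{t/k}|\sim\operatorname{Var}|R|$. After standardization their squares are uniformly integrable, because they have variance one and tend to a standard Gaussian. By the symmetry $X\to-X$, each is uncorrelated with the displacement of its block. The multivariate Lindeberg theorem then shows that the standardized $|R|$ and the path converge jointly to a Gaussian variable and an independent Brownian motion.

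In both dimensions, $\operatorname{Var}Y\sim\operatorname{Var}|R|+c_db^2$, and $(Y-\langle Y\rangle)^2/\operatorname{Var}Y$ is uniformly integrable. Since $\mathcal E=o(Nb^2)$, we obtain (3) and (7).

***Late times, $d\ge4$*** : Put $\rho=(\gamma N)^{1/(d-2)}$, so that $t/\rho^2\to\infty$. Equations (9) and (11) give $p_n(x)\le C(1+|x|)^{2-d}$, and $p_n(x)\sim\gamma G(x)$ for $1\ll|x|^2\ll n$. In particular, $h(x)\le C(1+|x|/\rho)^{2-d}$.

We also need the following bound, uniform in $n$, for unit lattice vectors $e$:

$$
|p_n(x+e)-p_n(x)|\le C\chi(x),\qquad\chi(x)=(1+|x|)^{1-d}. \tag{28}
$$

To prove it, take the geometric mean of the two estimates in (9). For the right parity this gives $|P_k(x)-2\varphi_k(x)|\le Ck^{-(d+1)/2}e^{-c|x|^2/k}$. Hence $\sum_{k\le n}P_k(x)=\int_0^n\varphi_s(x)ds+O(|x|^{1-d})$, and the gradient of the integral is also $O(|x|^{1-d})$. Summation by parts in (11), where $\gamma_k$ is monotone, yields (28).

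We now reveal the walk one step at a time. Define

$$
\delta_n(x)=p_{t-n}(x-X_n)-\frac1{2d}\sum_ep_{t-n}(x-X_{n-1}-e).
$$

Then $\sum_x\delta_n(x)=0$ and $|\delta_n(x)|\le C\chi(x-X_{n-1})$. Step $n$ changes the conditional mean of $Y$ by $\sum_{x\notin R_{n-1}}q(x)\delta_n(x)$. Therefore $Y-\langle Y\rangle=\sum_{n=1}^t(U_n-A_n+D_n)$, where

$$
U_n=-\sum_{x\in R_{n-1}}\delta_n(x),\qquad A_n=\sum_xh(x)\delta_n(x),\qquad D_n=\sum_{x\in R_{n-1}}h(x)\delta_n(x). \tag{29}
$$

All three are martingale differences, and $\sum_nU_n=|R|-\langle|R|\rangle$.

Both $|U_n|$ and $|D_n|$ are at most $C\sum_{x\in R_{n-1}}\chi(x-X_{n-1})$. By time reversal and (13), this sum has bounded moments of every order, since $2d-3>d$. From (9),

$$
\big\langle(1+|X_k|/a)^{-\beta}\big\rangle\le C(1+k/a^2)^{-\beta/2}\qquad(a\ge1,\ 0<\beta<d). \tag{30}
$$

Independence of the increments then gives $\langle|D_n|\rangle\le C\sum_{k<n}(1+k/\rho^2)^{-1}(n-k)^{-3/2}$. This tends to zero when $n/\rho^2\to\infty$. As the higher moments are bounded, $\sum_n\langle D_n^2\rangle=o(t)$.

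Convolving the bounds on $h$ and $\delta_n$ gives $|A_n|\le C\rho(1+|X_{n-1}|/\rho)^{3-d}$. By (30),

$$
\|A_n\|_3\le C\rho\,(1+n/\rho^2)^{-\nu},\qquad\nu=\tfrac12\ \ (d=4),\qquad\nu=\tfrac34\ \ (d\ge5). \tag{31}
$$

To find the asymptotics of $A_n$, take $\epsilon\rho^2\le n\ll t$. Condition on $X_{n-1}=y$ and $X_n=y+e$, with $|y|/\sqrt n$ in a compact subset of $(0,\infty)$. The function $n^{(d-1)/2}\delta_n(y+z\sqrt n)$ is bounded by $C|z|^{1-d}$. It converges weakly to $-\gamma\,e\cdot\nabla G(z)$, because $n^{d/2-1}p_{t-n}(z\sqrt n)\to\gamma G(z)$ locally in $L^1$. Also $h(x)\sim1-e^{-G(x/\rho)}$ for $|x|$ of order $\sqrt n$. The bounds on $h$ and $\delta_n$ control the contributions from near $0$, near $y$ and from infinity. We obtain

$$
A_n=\gamma\rho\;e\cdot V(y/\rho)+o\big(\rho|V(y/\rho)|\big),\qquad V=\nabla G*(1-e^{-G}).
$$

The Laplacian of $G$ is $-2d$ times the Dirac mass, so Gauss's theorem gives $|V(z)|=2d|z|^{1-d}H(|z|)$.

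The bound (31) allows us to average the square of this estimate. For $d\ge5$ it also shows that the times outside $[\epsilon\rho^2,\rho^2/\epsilon]$ contribute a vanishing fraction of $\rho^4$ as $\epsilon\to0$. For $d=4$, the times outside $[\rho^2/\epsilon,\epsilon t]$ contribute $O(\rho^4|\ln\epsilon|)$, and we let $\epsilon\to0$ slowly. In both cases,

$$
\Sigma^2:=\sum_n\langle A_n^2\rangle\sim\frac{\gamma^2\rho^4}d\int_0^{t/\rho^2}\langle|V(B_s)|^2\rangle\,ds. \tag{32}
$$

For $d\ge5$ the integral tends to $\int G|V|^2=d\,c_d$, with $c_d$ given by (8). For $d=4$ we have $|V(z)|\sim8/(\pi^2|z|)$ at infinity and $\langle|B_s|^{-2}\rangle=2/s$. Hence $\Sigma^2\sim32\pi^{-4}\gamma^4N^2\ln(t/N)$.

By (31), the cross term $\sum_n\langle U_nA_n\rangle$ is $O(\rho^2\sqrt t)$ for $d=4$ and $O(\rho^{5/2}t^{1/4})$ for $d\ge5$. Both are $o(\Sigma\sqrt t)$. As $\operatorname{Var}|R|\ge ct$, it follows that $\operatorname{Var}Y\sim\operatorname{Var}|R|+\Sigma^2$. The Burkholder and Minkowski inequalities give

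$$
\|Y-\langle Y\rangle\|_3^2\le C\sum_n\|U_n-A_n+D_n\|_3^2\le C(t+\Sigma^2),
$$

which implies Lindeberg's condition.

It remains to bound $\mathcal E$. By (17), $\mathcal E\le Cm_2(t)\sum_x\min(1,u)^2$. For $d\ge5$ this is $O(\rho^d)=O(N\rho^2)=o(Nt)$. For $d=4$, (27) bounds it by $CN^2\ln(t/N)\ln t$. Writing $\ln t=\ln(t/N)+\ln N$ shows that this is $o(Nt+N\Sigma^2)$. This completes the proof of (3) and (7).

***Conclusion*** : For $d\ge2$, the number of distinct sites visited by many walkers is Gaussian throughout the range (2), and Eqs. (5)–(7) give its variance for all $t\gg\ln N$. The double Gumbel law of Ref. [10] is thus specific to one dimension.

Equation (7) reveals a time scale that is absent from the leading behavior of the mean. The mean is additive over the walkers as soon as $\lambda\ll1$ [1], which for $d\ge3$ means $t\gg N^{2/(d-2)}$. In this late regime the variance is additive only when

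- $\ln t\gg N^2$ for $d=3$,
- $t\gg N^2\ln N$ for $d=4$,
- $t\gg N^{4/(d-2)}$ for $d\ge5$.

In $d=2$ it remains larger than $N\operatorname{Var}|R_t|$ by a factor of order $N^2$.

Common sites have a trivial large-$N$ limit for $d\ge3$. The probability that any site besides the origin is common to all walkers is at most $\sum_{x\ne0}p_\infty(x)^N$, which tends to zero. We have not treated common sites in $d=2$, the exact amplitude of the variance in (4), or the threshold window $t\sim\ln N/\ln(2d)$.
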